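\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,cite}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\let\le\leqslant
\let\ge\geqslant
\newcommand{\s}[1]{\langle #1\rangle}
\numberwithin{equation}{section}

\begin{document}

\title{Dwork-type supercongruences through Lagrange interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the two principal Dwork-type
$q$-supercongruences of Guo and Zudilin, in a slightly more general form.
Lagrange interpolation turns each truncated sum into another finite sum,
for which the congruence holds term by term. The proof needs no infinite
series, no asymptotics at roots of unity and no previously known congruence.
\end{abstract}

\maketitle

\section{Introduction}

Dwork \cite{Dw69} continued hypergeometric functions $p$-adically by
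comparing, modulo $p^r$, their truncations after $p^r$ and $p^{r-1}$ terms.
For some series at special points such a comparison holds modulo a higher
power of $p$, and one then speaks of a Dwork-type supercongruence.
Many of these were conjectured by Swisher \cite{Sw15}. The leading example
of Guo and Zudilin \cite{GZ21} comes from a series of Ramanujan for $1/\pi$:
for primes $p>3$ and $r\ge1$,
\begin{multline}\label{p1}
\sum_{k=0}^{(p^r-1)/d}(8k+1)\frac{\binom{4k}{2k}\binom{2k}{k}^2}{2^{8k}3^{2k}}\\
\equiv p\Bigl(\frac{-3}{p}\Bigr)
\sum_{k=0}^{(p^{r-1}-1)/d}(8k+1)\frac{\binom{4k}{2k}\binom{2k}{k}^2}{2^{8k}3^{2k}}
\pmod{p^{3r}}.
\end{multline}
The letter $d$ will always stand for $1$ or $2$. They deduce \eqref{p1}
from a congruence for the sums of
\[
A_k(q)=[8k+1]\frac{(q;q^2)_k^2\,(q;q^2)_{2k}}{(q^6;q^6)_k^2\,(q^2;q^2)_{2k}}\,q^{2k^2},
\]
which we prove in the following form.

\begin{theorem}\label{th1}
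Let $N$ be a positive integer coprime with $6$ and let $n>1$ divide $N$.
Then, modulo $[N]\prod_{m:\,n\mid m\mid N}\Phi_m(q)^2$,
\[
\sum_{k=0}^{(N-1)/d}A_k(q)\equiv
q^{(1-n)/2}[n]\Bigl(\frac{-3}{n}\Bigr)\sum_{k=0}^{(N/n-1)/d}A_k(q^n).
\]
\end{theorem}

As usual, $(a;q)_k=\prod_{j=0}^{k-1}(1-aq^j)$ and $[n]=(1-q^n)/(1-q)$, while
$\Phi_m(q)$ is the $m$-th cyclotomic polynomial and $(\frac{-3}{\cdot})$
is the Kronecker symbol. Two rational functions are congruent modulo a monic
polynomial if it divides the numerator of their difference, written in
lowest terms. Equivalently, the difference vanishes at each root of the
modulus to at least the multiplicity of that root.

The second example in \cite{GZ21} extends a `divergent' supercongruence
of Guillera and Zudilin \cite{GZ12}: for odd primes $p$ and $r\ge1$,
\begin{equation}\label{p2}
\sum_{k=0}^{(p^r-1)/d}\frac{3k+1}{16^k}\binom{2k}{k}^3
\equiv p\sum_{k=0}^{(p^{r-1}-1)/d}\frac{3k+1}{16^k}\binom{2k}{k}^3
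\pmod{p^{3r}}.
\end{equation}
The corresponding $q$-term is
\[
B_k(q)=[3k+1]\frac{(q;q^2)_k^3}{(q;q)_k^2\,(q^2;q^2)_k}\,q^{-\binom{k+1}2}.
\]

\begin{theorem}\label{th2}
Let $N$ be a positive odd integer and let $n>1$ divide $N$.
Then, modulo $[N]\prod_{m:\,n\mid m\mid N}\Phi_m(q)^2$,
\[
\sum_{k=0}^{(N-1)/d}B_k(q)\equiv q^{(1-n)/2}[n]\sum_{k=0}^{(N/n-1)/d}B_k(q^n).
\]
\end{theorem}

For $N=n^r$ our modulus is a multiple of
$[n^r]\prod_{j=1}^r\Phi_{n^j}(q)^2$, so these statements contain
\cite[Theorems 1.1 and 1.2]{GZ21} in full.

The only earlier proof that we know is the one by creative microscoping in
\cite{GZ21}, which builds on \cite{GZ19,Gu20b}. It inserts a parameter $a$
into the sum and has three parts: an evaluation of the sum at $a=q^{\pm u}$
for odd $u$; divisibility by $[N]$, both for generic $a$ and for $a=1$; and a
passage to the limit $a\to1$ in a two-variable congruence. The first two
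parts are imported from \cite{GZ19}. In the case of Theorem~\ref{th1} they
rest on a non-terminating cubic summation going back to Gasper and Rahman
\cite{GR90}, on its radial asymptotics at roots of unity, on the $q$-Lucas
theorem and, for $d=2$, on a further specialization of the summation.
Later work on other Dwork-type $q$-congruences follows the same plan, as in
\cite{WW26}, or reaches smaller moduli through the $q$-Lucas theorem
\cite{Gu23}.

We keep Guo and Zudilin's deformation of the sum and the first part, which we
prove directly by telescoping. The other two parts become unnecessary.
In \cite{GZ21} the evaluations are used only for $u$ divisible by $n$; our
observation is that, when the remaining $u$ are used too, there are exactly
enough values to \emph{determine} the deformed sum. At $q=1$ the outcome is
the identity
\begin{equation}\label{dual1}
\sum_{k=0}^{K}(8k+1)\frac{\binom{4k}{2k}\binom{2k}{k}^2}{2^{8k}3^{2k}}
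=\sum_{u}\Bigl(\frac{-3}{u}\Bigr)u\,
\frac{\prod_{j=1}^K\bigl(1-u^2/(6j)^2\bigr)}{\prod_{v\ne u}(1-u^2/v^2)},
\end{equation}
with $u$ and $v$ running over $1,3,\dots,2K+1$. For the sum on the right, and
for its $q$-analogue, the Dwork-type congruence holds for each term
separately. A single count of zeros shows this for both series and both
values of $d$.

The tools themselves are classical. The telescoping is an instance of the
Wilf--Zeilberger method \cite{WZ90}; other $q$-WZ pairs for the two series
were given by Guillera \cite{Gui18} and Guo \cite{Gu20a}. Identities like
\eqref{dual1} are related to matrix inversions \cite{Kr96}. Interpolation
appears in work on other supercongruences, for example in
\cite[Section~4]{GZe14} and \cite[Section~5]{Mo26}. Sorting the terms of a sum
by the divisibility of their index is familiar from the congruences of Gessel
\cite{Ge82} and Beukers \cite{Be85} for the Ap\'ery numbers.

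Section~\ref{sec2} contains the proofs of Theorems~\ref{th1} and~\ref{th2}.
Section~\ref{sec3} applies the argument to two more series, and
Section~\ref{sec4} comments on the case $q=1$.

\section{Proofs of the main theorems}\label{sec2}

Put
\[
\s{x}=q^{x/2}-q^{-x/2},\qquad y_x=\s{x}^2=q^x-2+q^{-x},\qquad
b_k=\prod_{j=1}^k\frac{\s{2j-1}}{\s{2j}},
\]
so that
\begin{equation}\label{split}
y_x-y_v=\s{x+v}\s{x-v}
\quad\text{and}\quad
1-\frac{y_u}{y_v}=\frac{(1-q^{v+u})(1-q^{v-u})}{(1-q^v)^2}.
\end{equation}
When proving identities we take $q>1$ and $x$ real. After the substitution
$1-q^j=-q^{j/2}\s{j}$ all powers of $q$ in $A_k$ and $B_k$ cancel, leaving
\begin{equation}\label{sym}
A_k(q)=\frac{\s{8k+1}}{\s1}\,b_{2k}\prod_{j=1}^k\frac{y_{2j-1}}{y_{6j}},
\qquad
B_k(q)=\frac{\s{3k+1}}{\s1}\,b_{k}\prod_{j=1}^k\frac{y_{2j-1}}{y_{j}}.
\end{equation}
Likewise $q^{(1-u)/2}[u]=\s u/\s1$.

\subsection{Proof of Theorem \ref{th1}}

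One elementary identity provides the telescoping for both series.

\begin{lemma}\label{lem1}
If $P(x)=\s{x+\alpha}\s{x+\beta}\s{x+\gamma}\s{x+\delta}$, then
\[
\s{\alpha-\delta}\,\frac{P(x)-P(-x)}{\s{2x}}
=\s{\alpha+\beta}\s{\alpha+\gamma}(y_x-y_\delta)
-\s{\delta+\beta}\s{\delta+\gamma}(y_x-y_\alpha).
\]
\end{lemma}

\begin{proof}
By continuity we may take $\alpha,\delta$ generic. As $P(x)$ is a linear
combination of $q^{jx}$ with $j=0,\pm1,\pm2$, both sides are polynomials in
$y_x$ of degree at most~$1$. They agree at $x=\alpha$ and at $x=\delta$,
by \eqref{split} and $P(-\alpha)=P(-\delta)=0$.
\end{proof}

The next evaluation is \cite[Lemma 3.1]{GZ19}, where it is derived from the
cubic summation. Here is a direct proof.

\begin{lemma}\label{lem2}
For every positive odd integer $u$,
\[
\sum_{k=0}^{(u-1)/2}A_k(q)\prod_{j=1}^k\frac{1-y_u/y_{2j-1}}{1-y_u/y_{6j}}
=\Bigl(\frac{-3}{u}\Bigr)\frac{\s u}{\s1}.
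\]
\end{lemma}

\begin{proof}
Define
\[
f_k(x)=\s{8k+1}\,b_{2k}\frac{\prod_{j=1-k}^{k}\s{x+2j-1}}{\prod_{j=-k}^{k}\s{x+6j}},
\qquad
R_k(x)=b_{2k}\frac{\prod_{j=0}^{k-1}(y_x-y_{2j})}{\prod_{j=0}^{k}(y_x-y_{6j+3})}.
\]
By \eqref{split} and \eqref{sym}, the $k$-th summand is $f_k(u)\s u/\s1$.
For odd $u$ of either sign, $f_k(u)=0$ once $2k>|u|$. We must show that the
finite sum $f(u)=\sum_{k\ge0}f_k(u)$ equals $(\frac{-3}u)$.

In Lemma~\ref{lem1} take
$(\alpha,\beta,\gamma,\delta)=(2k-2,\,2k,\,2k+2,\,-6k-3)$, and put
\begin{equation}\label{h}
h(x)=\frac{R_k(x)}{\s x\,(y_x-y_\alpha)}.
\end{equation}
Comparing factors by \eqref{split} gives $f_k(x+3)=\s{8k+1}P(x)h(x)$. Since
$f_k$ and $h$ are odd functions, also $f_k(x-3)=\s{8k+1}P(-x)h(x)$. Therefore
\begin{align*}
&f_k(x+3)-f_k(x-3)\\
&\quad=\s{2x}h(x)\bigl(\s{4k-2}\s{4k}(y_x-y_{6k+3})
-\s{4k+1}\s{4k+3}(y_x-y_{2k-2})\bigr)\\
&\quad=g_{k-1}(x)-g_k(x),
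\end{align*}
where $g_{-1}=0$ and $g_k(x)=\s{4k+1}\s{4k+3}(q^{x/2}+q^{-x/2})R_k(x)$.

If $x$ is an even integer, then no denominator of $f_k(x\pm3)$ or $g_k(x)$
vanishes, and $g_k(x)=0$ once $2k>|x|$. Summing over $k$ gives
$f(x+3)=f(x-3)$. Thus $f$ is an odd function of period $6$ on the odd
integers. Hence $f(1)=f_0(1)=1$, $f(5)=f(-1)=-1$, and $f(3)=f(-3)=-f(3)$ is
zero.
\end{proof}

We turn to the sums that interpolation will produce. Let $\chi$ be a
completely multiplicative function on the positive odd integers with values
in $\{0,\pm1\}$, and put $\omega_u(q)=\chi(u)q^{(1-u)/2}[u]$. For a finite
set $V$ of positive odd integers and a finite set $W$ of positive even
integers, define
\[
T(V,W;q)=\sum_{u\in V}T_u(q),\qquad
T_u(q)=\omega_u(q)\,
\frac{\prod_{w\in W}(1-y_u/y_w)}{\prod_{v\in V\setminus\{u\}}(1-y_u/y_v)}.
\]
Call $V$ and $W$ \emph{matched modulo $N$} if some bijection
$V\to W\cup\{0\}$ sends each $v$ to a number congruent to $\pm v$ modulo $N$.

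\begin{theorem}\label{th3}
Let $V,W$ be matched modulo an odd number $N$, and let $n>1$ divide $N$.
Put $V'=\{j\in\mathbb Z:nj\in V\}$ and $W'=\{j\in\mathbb Z:nj\in W\}$. Then,
modulo $[N]\prod_{m:\,n\mid m\mid N}\Phi_m(q)^2$,
\[
T(V,W;q)\equiv\omega_n(q)\,T(V',W';q^n).
\]
\end{theorem}

\begin{proof}
Fix $u\in V$ and a root of unity $\zeta$ of order $m>1$, where $m\mid N$.
Let $\varepsilon(j)$ be $1$ if $m\mid j$ and $0$ otherwise. By \eqref{split},
the order of a factor $1-y_u/y_v$ at $q=\zeta$ is
\[
e(v)=\varepsilon(v+u)+\varepsilon(v-u)-2\varepsilon(v).
\]
This formula defines an even function of period $N$ on $\mathbb Z$, so its
sums over $V$ and over $W\cup\{0\}$ are equal. The quotient of products in
$T_u$ therefore has order $e(u)-e(0)$, which is $3-3\varepsilon(u)$ because
$m$ is odd. As $\omega_u(\zeta)=0$ for $m\mid u$, we find that
\begin{equation}\label{key}
T_u(\zeta)=0,\qquad\text{and}\qquad
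T_u(q)=O\bigl((q-\zeta)^3\bigr)\quad\text{if } m\nmid u.
\end{equation}
The matching preserves divisibility by $n$, so $V',W'$ are matched modulo
$N/n$. Thus \eqref{key}, with $N/n$ in place of $N$, applies to the terms
$T'_j(q)$ of $T(V',W';q)$.

Put $T_u^*(q)=\omega_n(q)T'_{u/n}(q^n)$ if $n\mid u$, and $T^*_u=0$
otherwise. It suffices to show that $T_u-T_u^*$ vanishes at $\zeta$, and does
so to order at least $3$ when $n\mid m$.

First, $T_u^*(\zeta)=0$. Indeed, let $n\mid u$. If $\zeta^n\ne1$, then
$T'_{u/n}(\zeta^n)=0$ by \eqref{key}. If $\zeta^n=1$, then
$\omega_n(\zeta)=0$, while $T'_{u/n}$ is regular at $1$ by \eqref{split}.

Now let $n\mid m$. If $m\nmid u$, then $T_u$ and $T_u^*$ both vanish to order
at least $3$ by \eqref{key}; for $T_u^*$ with $n\mid u$, note that the order
$m/n$ of $\zeta^n$ does not divide $u/n$. Suppose finally that $m\mid u$.
Since $\omega_n(q)\omega_{u/n}(q^n)=\omega_u(q)$ and $y_j(q^n)=y_{nj}(q)$, we
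obtain $T_u^*$ from $T_u$ by deleting all factors $1-y_u/y_j$ with $n\nmid j$.
Each of them is $1+O((q-\zeta)^2)$, because $y_u$ has a double zero at
$\zeta$ and $y_j(\zeta)\ne0$. As $T_u(\zeta)=0$, this gives
$T_u-T_u^*=O((q-\zeta)^3)$.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{th1}}]
Take $\chi=(\frac{-3}{\cdot})$, $K=(N-1)/d$ and
\begin{align*}
V_N&=\{v\text{ odd}:0<v\le 2N/d\}=\{1,3,\dots,2K+1\},\\
W_N&=\{6j:0<j<N/d\}=\{6,12,\dots,6K\}.
\end{align*}
By Lemma~\ref{lem2}, the rational function
\[
F(y)=\sum_{k=0}^{K}A_k(q)\prod_{j=1}^k\frac{1-y/y_{2j-1}}{1-y/y_{6j}}
\]
satisfies $F(y_u)=\omega_u(q)$ for all $u\in V_N$, the terms with $2k>u$ being
zero. Moreover, $G(y)=F(y)\prod_{w\in W_N}(1-y/y_w)$ is a polynomial of degree
at most $|W_N|=|V_N|-1$. Lagrange's formula
\[
G(0)=\sum_{u\in V_N}G(y_u)\prod_{v\in V_N\setminus\{u\}}\frac{1}{1-y_u/y_v}
\]
therefore says that
\begin{equation}\label{dual}
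\sum_{k=0}^{(N-1)/d}A_k(q)=T(V_N,W_N;q).
\end{equation}

Recall that $\gcd(N,6)=1$. For $d=1$, both $V_N$ and $W_N\cup\{0\}$ are
complete residue systems modulo $N$. For $d=2$, each represents every residue
up to sign exactly once. So $V_N,W_N$ are matched modulo $N$. Also
$V_N'=V_{N/n}$ and $W_N'=W_{N/n}$. Theorem~\ref{th3}, with \eqref{dual} for
$N$ and $N/n$, finishes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{th2}}

Only the evaluation and the two sets change. The evaluation is again due to
Guo and Zudilin (see \cite[Section 2.2]{GZ21}), and again we prove it
directly.

\begin{lemma}\label{lem3}
For every positive odd integer $u$,
\[
\sum_{k=0}^{(u-1)/2}B_k(q)\prod_{j=1}^k\frac{1-y_u/y_{2j-1}}{1-y_u/y_{j}}
=\frac{\s u}{\s1}.
\]
\end{lemma}

\begin{proof}
Now let
\[
f_k(x)=\s{3k+1}\,b_{k}\frac{\prod_{j=1-k}^{k}\s{x+2j-1}}{\prod_{j=-k}^{k}\s{x+j}},
\qquad
R_k(x)=b_{k}\frac{\prod_{j=1}^{k}(y_x-y_{2j})}{\prod_{j=1}^{k+1}(y_x-y_{j})}.
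\]
The claim is that $f(u)=\sum_{k=0}^{(u-1)/2}f_k(u)$ equals $1$. We have
$f(1)=1$ and $f(3)=(1+q+q^{-1})\s1/\s3=1$.

Take $(\alpha,\beta,\gamma,\delta)=(2k,\,-k,\,0,\,-k-1)$ and define $h$ by
\eqref{h}. As before, $f_k(x\pm1)=\s{3k+1}P(\pm x)h(x)$, and Lemma~\ref{lem1}
gives
\begin{align*}
&f_k(x+1)-f_k(x-1)\\
&\quad=\s{2x}h(x)\bigl(\s{k}\s{2k}(y_x-y_{k+1})
-\s{k+1}\s{2k+1}(y_x-y_{2k})\bigr)\\
&\quad=g_{k-1}(x)-g_k(x),
\end{align*}
where $g_{-1}=0$ and $g_k(x)=\s{k+1}\s{2k+1}(q^{x/2}+q^{-x/2})R_k(x)$.
Put $x=2\ell$ with $\ell\ge2$ and sum over $0\le k\le\ell$. No denominator of
$f_k(x\pm1)$ or $g_k(x)$ vanishes, since $k+1<2\ell$, and
$f_\ell(2\ell-1)=g_\ell(2\ell)=0$. Hence $f(2\ell+1)=f(2\ell-1)$.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{th2}}]
Take $\chi=1$, $K=(N-1)/d$ and
\begin{align*}
V_N&=\{v\text{ odd}:N/d\le v\le2N/d\}=\{v\text{ odd}:K<v\le2K+1\},\\
W_N&=\{w\text{ even}:0<w<N/d\}=\{w\text{ even}:0<w\le K\}.
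\end{align*}
The map $v\mapsto|v-N|$ matches these sets modulo $N$, and $V_N'=V_{N/n}$,
$W_N'=W_{N/n}$. By Lemma~\ref{lem3},
\[
F(y)=\sum_{k=0}^{K}B_k(q)\prod_{j=1}^k\frac{1-y/y_{2j-1}}{1-y/y_{j}}
\]
satisfies $F(y_u)=\omega_u(q)$ for $u\in V_N$; no denominator vanishes, as
$u>K$. In each term the denominator factors with odd $j$ cancel against the
numerator. So $F(y)\prod_{w\in W_N}(1-y/y_w)$ is a polynomial of degree at
most $|W_N|=|V_N|-1$. Lagrange's formula gives
$\sum_{k=0}^{K}B_k(q)=T(V_N,W_N;q)$, and Theorem~\ref{th3} applies.
\end{proof}

\section{Further Dwork-type $q$-congruences}\label{sec3}

Theorem~\ref{th3} does not refer to any particular series, so it can be
reused. For $c=\pm1$ let
\[
C_k(q)=c^k[4k+1]\frac{(q;q^2)_k^3\,(cq;q^2)_k}{(q^2;q^2)_k^3\,(cq^2;q^2)_k}.
\]
The next statement contains the $q$-analogues of Swisher's (B.3) from
\cite[Theorem~3.3]{GZ21} (for $c=-1$) and of her (C.3) modulo $p^{3r}$ from
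\cite{Gu20b} (for $c=1$).

\begin{theorem}
Under the hypotheses of Theorem~{\rm\ref{th2}}, and to the same modulus,
\[
\sum_{k=0}^{(N-1)/d}C_k(q)\equiv (c/q)^{(n-1)/2}[n]\sum_{k=0}^{(N/n-1)/d}C_k(q^n).
\]
\end{theorem}

\begin{proof}
The terminating very-well-poised ${}_6\phi_5$ sum \cite[(II.21)]{GR04}, in
base $q^2$ with parameters $q$, $cq$, $q^{1+u}$, $q^{1-u}$, states for odd
$u>0$ that
\[
\sum_{k=0}^{(u-1)/2}C_k(q)\prod_{j=1}^k\frac{1-y_u/y_{2j-1}}{1-y_u/y_{2j}}
=(c/q)^{(u-1)/2}[u].
\]
Use this in place of Lemma~\ref{lem2} in the proof of Theorem~\ref{th1}, with
$\chi(u)=c^{(u-1)/2}$ and with $6$ replaced by $2$ throughout.
\end{proof}

\section{Concluding remarks}\label{sec4}

To recover \eqref{p1} and \eqref{p2}, take $n=p$ and $N=p^r$ in
Theorems~\ref{th1} and~\ref{th2}. The difference of the two sides is regular
at $q=1$, and its reduced denominator is a product of a power of $q$ and
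polynomials $\Phi_\ell(q)$ with $p^{r+1}\nmid\ell$. The theorems exclude
$\ell=p,\dots,p^r$. So at $q=1$ this denominator is prime to $p$, whereas the
modulus equals $p^{3r}$.

Identity \eqref{dual1} is the limit of \eqref{dual}, whose derivation is valid
for every $K\ge0$. The mechanism of the proof can already be seen for $p=5$,
$r=1$, $d=2$, where \eqref{dual1} reads
\[
1+\frac3{32}+\frac{595}{73728}=\frac{125125}{110592}+0-\frac{6545}{221184}.
\]
The three terms on the right, for $u=1,3,5$, are congruent to $0$, $0$ and
$-5$ modulo~$5^3$.

For $d=1$, the congruence \eqref{p2} is conjectured to hold modulo $p^{4r}$
when $p>3$ (see \cite{Gu20a,GZ21}). That refinement lies beyond the theorems
of \cite{GZ21}, and we do not prove it. The order $3$ in \eqref{key} is exact
when $\chi(u)\ne0$, so a fourth power would have to come from cancellation
between different terms $T_u$.

\end{document}
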